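# Screening and knockoffs for arbitrary designs

Claude

*Autonomous unpublished manuscript*

## Abstract

A high-dimensional regression is often analyzed by screening the features on one part of the sample and testing the survivors on the other. Barber and Candès proved that the knockoff filter then controls the directional false discovery rate (FDR) in the reduced model if screening loses no signal, if the design is Gaussian, or if the noise level is known. We remove all three conditions. This requires changing the method: there are bounded i.i.d. designs on which the filter, with its standard Lasso statistic, has FDR arbitrarily close to one. Our change is a check that keeps a selected feature only if substituting its knockoff does not improve the least-squares fit, followed by a recount. Under Gaussian noise of unknown level, the checked filter controls the directional FDR in finite samples. The guarantee holds for every design, mean vector, screening rule and knockoff statistic, and for every full-rank reduced model with fewer features than observations. We also bound the power lost by checking.

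## 1 Introduction

A geneticist who measures a few hundred thousand variants on a few thousand people cannot regress a trait on all of them. One remedy is to use some subjects to draw up a short list of variants, and the remaining subjects to decide which entries on the list matter. Many small effects will be missing from the list, and some causal variants will not have been measured. The regression on the short list is therefore almost never a correct model. We ask whether knockoffs can give a finite-sample guarantee for it anyway.

We observe a design $\mathbf X\in\mathbb R^{n\times p}$ and a response
$$\mathbf y=\boldsymbol\mu+\boldsymbol\epsilon,\qquad \boldsymbol\epsilon\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I),\tag{1}$$
where $\boldsymbol\mu\in\mathbb R^n$ and $\sigma>0$ are unknown. The mean need not be sparse or linear in $\mathbf X$.

### 1.1 Directional FDR in the reduced model

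Divide the rows into parts $(\mathbf X^{(0)},\mathbf y^{(0)})$ and $(\mathbf X^{(1)},\mathbf y^{(1)})$, of sizes $n_0$ and $n_1$. The first part determines a screened set $\widehat S_0$. Our target is the vector that least squares estimates without bias on the second part,
$$\boldsymbol\beta^{\rm partial}=\big(\mathbf X^{(1)}_{\widehat S_0}\big)^\dagger\boldsymbol\mu^{(1)},\qquad \mathbf A^\dagger=(\mathbf A^\top\mathbf A)^{-1}\mathbf A^\top .\tag{2}$$
Few of these coefficients will vanish exactly, so we ask a procedure to report a set $\widehat R$ together with a sign for each member. Its directional FDR is
$$\mathrm{FDR}_{\rm dir}=\mathbb E\left[\frac{\#\{j\in\widehat R:\widehat{\rm sign}_j\ne{\rm sign}(\beta^{\rm partial}_j)\}}{|\widehat R|\vee1}\right].\tag{3}$$
Reporting a zero coefficient counts as an error.

### 1.2 Omitted signals

Barber and Candès [3] proposed running the knockoff filter on the reduced model. They obtained directional FDR control in three situations:

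- screening retains every signal [3, Theorem 2];
- the rows of $\mathbf X$ are i.i.d. Gaussian, and the omitted features are averaged out of (2) [3, Theorem 3];
- $\sigma$ is known (Theorem 3 of the first arXiv version of [3]).

They expected that the Gaussian assumption could be greatly relaxed. The obstacle is that knockoffs draw their randomness from the regression residual. Omitted signals inflate the residual, so the knockoffs become noisier than the features they are meant to imitate. We establish the following.

- **Control with none of the three conditions.** A checked version of the filter has $\mathrm{FDR}_{\rm dir}\le q$ for any design and mean, with $\sigma$ unknown and $|\widehat S_0|<n_1$ (Theorems 1 and 4).
- **The original filter.** Its directional FDR exceeds $q$ by at most the expected fraction of its selections that fail the check (Theorem 2). Its FDR can be arbitrarily close to one (Theorem 5).
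- **Power.** We compare the two filters for every choice of statistic. In a correct model, power tending to one for the original filter at level $q/(1+q)$ carries over to the checked filter at level $q$, under a mild condition on the knockoffs (Theorem 3).

### 1.3 Comparison with other works

Later finite-sample methods for fixed designs assume a correct linear model. They include conditional calibration [9, 14] and hybrids of knockoffs with the Benjamini–Hochberg procedure [16]. The response-guided filter of Freestone et al. [10] needs only two more residual dimensions than it has nontrivial knockoffs, but it also assumes a correct model; that paper notes the restrictions of [3] listed above. Model-X knockoffs [8] allow any response, but they require knowledge of the feature distribution and test conditional independence. Least-squares $t$-tests for (2) are conservative when signals are omitted; see [7] for variance estimation in this setting. They can be combined with the correction of [5], at the price of a logarithmic factor and with no use of sparsity.

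Our argument is closest to that of Barber, Candès and Samworth [4], from whom we take Lemma 2. They bound the contribution of those nulls for which a swap likelihood ratio is not too adverse. That ratio depends on an unknown distribution, so the analyst cannot tell which nulls these are. Our main observation is that, for randomly rotated fixed-design knockoffs, *the direction in which misspecification moves the ratio can be read off the data*. Using information of this kind is natural in view of Zhang [19], who shows that monotone rules based only on the two tail counts cannot in general repair the knockoff threshold under dependence.

We borrow several other tools. Swapping one feature to measure its importance appears in [11]. The view of knockoffs as a randomized split of the least-squares estimate is from [13, 16]. The last step of our filter uses the e-value reading of knockoffs [15, 17] and the randomization of [18]. Our treatment of small samples uses the device of Berger and Boos [6].

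## 2 Knockoffs

In Sections 2 and 3, $\mathbf X$ is a fixed $n\times k$ matrix of rank $k<n$, and $\mathbf y$ follows (1). Later $\mathbf X$ will be the screened block $\mathbf X^{(1)}_{\widehat S_0}$. Put
$$d=n-k,\quad \boldsymbol\Sigma=\mathbf X^\top\mathbf X,\quad v_j=(\boldsymbol\Sigma^{-1})_{jj},\quad \boldsymbol\beta=\mathbf X^\dagger\boldsymbol\mu,\quad \boldsymbol\mu^\perp=\boldsymbol\mu-\mathbf X\boldsymbol\beta .$$
Sign errors are measured against $\boldsymbol\beta$. The linear model is correct exactly when $\boldsymbol\mu^\perp=\mathbf 0$. We write $\hat{\boldsymbol\beta}=\mathbf X^\dagger\mathbf y$ and $\mathrm{RSS}=\|\mathbf y-\mathbf X\hat{\boldsymbol\beta}\|^2$.

### 2.1 Knockoff variables

Suppose $n\ge2k$. Choose $\mathbf S={\rm diag}(\mathbf s)$ with $0\preceq\mathbf S\preceq2\boldsymbol\Sigma$, without looking at $\mathbf y$. The construction of [2] is
$$\widetilde{\mathbf X}=\mathbf X(\mathbf I-\boldsymbol\Sigma^{-1}\mathbf S)+\widetilde{\mathbf U}\mathbf C,\qquad \mathbf C^\top\mathbf C=2\mathbf S-\mathbf S\boldsymbol\Sigma^{-1}\mathbf S,\tag{4}$$
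where the $k$ columns of $\widetilde{\mathbf U}$ are orthonormal and orthogonal to $\mathbf X$. It gives
$$\widetilde{\mathbf X}^\top\widetilde{\mathbf X}=\boldsymbol\Sigma,\qquad \mathbf X^\top\widetilde{\mathbf X}=\boldsymbol\Sigma-\mathbf S.\tag{5}$$
We use *random knockoffs*: $\widetilde{\mathbf U}$ is uniformly distributed over all such matrices, independently of $\mathbf y$.

### 2.2 The knockoff filter

A *knockoff statistic* $\mathbf W\in\mathbb R^k$ is a measurable function of $[\mathbf X\ \widetilde{\mathbf X}]^\top\mathbf y$ and $\|\mathbf y\|^2$, which may also depend on $\mathbf X$ and $\mathbf s$. It must be antisymmetric: exchanging $\mathbf X_j^\top\mathbf y$ with $\widetilde{\mathbf X}_j^\top\mathbf y$ negates $W_j$ and leaves the other entries unchanged. This class contains the statistics of [2, 3]. The standard example is the *Lasso signed maximum*. There $|W_j|$ is the largest penalty at which $\mathbf X_j$ or $\widetilde{\mathbf X}_j$ enters the Lasso path on $[\mathbf X\ \widetilde{\mathbf X}]$, and $W_j>0$ if $\mathbf X_j$ enters first.

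Let $\mathcal W$ be the set of nonzero values of $|W_j|$, and let $N_\pm(t)=\#\{j:\pm W_j\ge t\}$. Knockoff+ at level $q$ computes
$$T=\min\{t\in\mathcal W:1+N_-(t)\le qN_+(t)\},\qquad \widehat S=\{j:W_j\ge T\},\qquad M=1+N_-(T),\tag{6}$$
with $\min\emptyset=\infty$. As in [3], feature $j$ is given the sign of
$$u_j=(\mathbf X_j-\widetilde{\mathbf X}_j)^\top\mathbf y .$$
Antisymmetry forces $u_j\neq0$ for $j\in\widehat S$. A selection is thus an error exactly when $\beta_ju_j\le0$.

## 3 Controlling Errors of Type S for an Arbitrary Mean

### 3.1 The checked filter

Let $\mathrm{RSS}_j$ be the residual sum of squares when $\mathbf X_j$ is replaced by $\widetilde{\mathbf X}_j$, the other columns of $\mathbf X$ being kept. By (5), the replacement preserves the Gram matrix and changes $\mathbf X^\top\mathbf y$ by $-u_j\mathbf e_j$. No refitting is needed, since
$$\delta_j:=\mathrm{RSS}_j-\mathrm{RSS}=2u_jc_j,\qquad c_j=\hat\beta_j-\tfrac12v_ju_j .\tag{7}$$

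For a target level $q\in(0,1)$ and $n\ge2k$, the *checked filter* is as follows.

1. **Selection.** Run knockoff+ with random knockoffs at any fixed working level $q_0\in(0,1)$, obtaining $\widehat S$ and $M$.
2. **Check.** Keep $\widehat S_{\rm ch}=\{j\in\widehat S:\delta_j\ge0\}$.
3. **Recount.** Report $\widehat R=\widehat S_{\rm ch}$ if $UM\le q|\widehat S_{\rm ch}|$, and $\widehat R=\emptyset$ otherwise. Here $U$ is either the constant $1$ or an independent uniform variable on $[0,1]$.

If $q_0\le q$ and every selection passes the check, the output is that of knockoff+.

**Fewer than $2k$ observations.** If $k<n<2k$, fix $\alpha\in(0,q)$ and put $\bar\sigma^2=\mathrm{RSS}/\chi^2_{d,\alpha}$, where $\chi^2_{d,\alpha}$ is the lower $\alpha$-quantile of $\chi^2_d$. Let $\mathbf Q$ be an orthonormal basis of the column space of $\mathbf X$, and draw $\mathbf g\sim\mathcal N(\mathbf 0,\mathbf I_k)$ independently. Apply the three steps, with target level $q-\alpha$, to the $2k$ rows
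$$\mathbf X'=\begin{bmatrix}\mathbf Q^\top\mathbf X\\ \mathbf 0\end{bmatrix},\qquad \mathbf y'=\begin{bmatrix}\mathbf Q^\top\mathbf y\\ \bar\sigma\mathbf g\end{bmatrix}.\tag{8}$$

**Theorem 1.** *Let $\mathbf X\in\mathbb R^{n\times k}$ have rank $k<n$. For every $\boldsymbol\mu\in\mathbb R^n$, every $\sigma>0$ and every knockoff statistic, the checked filter satisfies $\mathrm{FDR}_{\rm dir}\le q$ with respect to $\boldsymbol\beta=\mathbf X^\dagger\boldsymbol\mu$.*

The proof is in Appendix A.1. To see the idea, note that rotating the knockoffs at random amounts to fixing them and rotating the residual. The rotated response has a simple density.

**Lemma 1.** *Let $\mathbf O$ be uniform on the orthogonal matrices that fix every column of $\mathbf X$, independently of $\mathbf y$. Then $\mathbf O\mathbf y$ has density*
$$f(\mathbf z)\propto\exp\left(-\frac{\|\mathbf z\|^2-2\boldsymbol\beta^\top\mathbf X^\top\mathbf z}{2\sigma^2}\right)G\big(\mathrm{RSS}(\mathbf z)\big),\tag{9}$$
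*where $G>0$ and $0\le(\log G)'\le\eta:=\|\boldsymbol\mu^\perp\|^2/(2d\sigma^4)$.*

All the misspecification sits in one unknown *nondecreasing* function. Exchanging feature $j$ with its knockoff multiplies the density by
$$e^{-\beta_ju_j/\sigma^2}\cdot\frac{G(\mathrm{RSS}+\delta_j)}{G(\mathrm{RSS})}.\tag{10}$$
The first factor is at least one for a sign error. The second is at least one when the check is passed. So an error that passes the check is no more likely than its mirror image, in which the knockoff wins and is counted in $M$. No weaker check has this property for all means: if $\delta_j<0$, the second factor tends to zero as $\|\boldsymbol\mu^\perp\|\to\infty$.

**Why recount?** The check alone can remove the true discoveries and leave the false ones. Take a correct model with $\boldsymbol\Sigma=\mathbf S=\mathbf I$, so that $c_j$ is swap-invariant and independent of $u_j$. For $L$ null features let $W_j={\rm sign}(u_jc_j)$. Give the other features a common large positive coefficient, and let $W_j={\rm sign}(u_j)\mathbb 1\{c_j<0\}$ for them. As their number grows, knockoff+ selects every $j$ with $W_j=1$ with probability tending to one. Only nulls pass the check, so the FDR of $\widehat S_{\rm ch}$ tends to $1-2^{-L}$.

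### 3.2 The unmodified filter

The same calculation bounds the error of knockoff+ itself. Write $\delta^-=\max(-\delta,0)$.

**Theorem 2.** *Let $n\ge2k$. For every $\boldsymbol\mu$ and $\sigma$, knockoff+ at level $q$ with random knockoffs satisfies*
$$\mathrm{FDR}_{\rm dir}\le q+\mathbb E\left[\frac{\sum_{j\in\widehat S}\big(1-e^{-\eta\delta_j^-}\big)}{|\widehat S|\vee1}\right]\le q+\mathbb E\left[\frac{|\widehat S\setminus\widehat S_{\rm ch}|}{|\widehat S|\vee1}\right].$$

In a correct model $\eta=0$, and the first inequality is the guarantee of [3]. The last fraction is observable, so it can be reported with an ordinary knockoff analysis as a diagnostic.

### 3.3 Power

Suppose that $K\ge1$ entries of $\boldsymbol\beta$ are nonzero. Let $\mathrm{Pow}$ denote the expected number of correctly signed selections divided by $K$. Define
$$\rho_j=\frac{s_jv_j}2\in[0,1],\qquad \tau^2=\sigma^2+\frac{\|\boldsymbol\mu^\perp\|^2}d,\qquad \theta_j=\frac{|\beta_j|}{\tau\sqrt{v_j}} .$$
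In a correct model, $\theta_j$ is the signal-to-noise ratio of $\hat\beta_j$. The ratio is $\theta_j\sqrt{\rho_j}$ for $u_j$ and $\theta_j\sqrt{1-\rho_j}$ for $c_j$.

**Theorem 3.** *Let $n\ge2k$, and let $\widehat S$ be the knockoff+ selection at the working level $q_0$. For any knockoff statistic the following hold.*

*(a) If $U$ is uniform and $q_0\le q$, then for every $\boldsymbol\mu$,*
$$\mathrm{Pow}(\widehat R)\ge\mathrm{Pow}(\widehat S)-\mathrm{FDR}_{\rm dir}(\widehat S)-\frac2K\sum_{j:\beta_j\ne0}e^{-(1-\rho_j)\theta_j^2/2}.$$

*(b) Suppose $\boldsymbol\mu^\perp=\mathbf 0$, and put $\Delta=K^{-1}\sum_{j:\beta_j\ne0}\Phi(-\theta_j\sqrt{1-\rho_j})$. If $U$ is uniform and $q_0=q/(1+q)$, then*
$$\mathrm{Pow}(\widehat R)\ge\mathrm{Pow}(\widehat S)-2\Delta-4\sqrt{q/K}.$$
*If $U=1$ and $q_0=q/(1+q+\kappa)$ with $\kappa>0$, then*
$$\mathrm{Pow}(\widehat R)\ge\mathrm{Pow}(\widehat S)-(1+\kappa^{-1})\Delta-4\kappa^{-1}\sqrt{q/K}.$$

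*(c) If $\boldsymbol\mu^\perp=\mathbf 0$ and all $\rho_j\le1/2$, then $\Delta\le1-\mathrm{Pow}(\widehat S)$.*

The proof is in Appendix B.3. The condition $\rho_j\le1/2$ holds when $\mathbf S\preceq\boldsymbol\Sigma$, and it can always be enforced by shrinking $\mathbf s$. Under this condition, parts (b) and (c) give, for uniform $U$ and $q_0=q/(1+q)$,
$$1-\mathrm{Pow}(\widehat R)\le3\big(1-\mathrm{Pow}(\widehat S)\big)+4\sqrt{q/K}.$$

## 4 Knockoffs in High Dimensions

### 4.1 Directional FDR control in the reduced model

We return to the split sample and apply the checked filter to $(\mathbf X^{(1)}_{\widehat S_0},\mathbf y^{(1)})$. Nothing is reported unless this design has full column rank and $|\widehat S_0|<n_1$.

The statistic $\mathbf W$ may use the first part of the data freely. In particular we allow the sign restrictions and the *data recycling* of [3]. In recycling, the first part is stacked on top of the second, with $\mathbf X^{(0)}_{\widehat S_0}$ serving as its own knockoff. The check (7) always uses the second part only.

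**Theorem 4.** *Let $\mathbf y=\boldsymbol\mu+\boldsymbol\epsilon$, where $(\mathbf X,\boldsymbol\mu)$ is fixed or has an arbitrary distribution, and $\boldsymbol\epsilon\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I)$ is independent of it. For any screening rule, the checked filter with splitting or recycling has $\mathrm{FDR}_{\rm dir}\le q$ with respect to (2).*

*More generally, let $\mathcal G$ be a $\sigma$-algebra that determines $\mathbf X^{(0)},\mathbf y^{(0)},\widehat S_0$ and $\mathbf X^{(1)}_{\widehat S_0}$, and suppose that $\mathbf y^{(1)}\mid\mathcal G\sim\mathcal N(\boldsymbol\mu_{\mathcal G},\sigma_{\mathcal G}^2\mathbf I)$ with $\sigma_{\mathcal G}>0$. Then the same bound holds conditionally on $\mathcal G$, with respect to $(\mathbf X^{(1)}_{\widehat S_0})^\dagger\boldsymbol\mu_{\mathcal G}$.*

For a linear model with i.i.d. Gaussian rows, the smallest such $\mathcal G$ gives the target used in [3, Theorem 3], namely
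$$\big(\mathbf X^{(1)}_{\widehat S_0}\big)^\dagger\,\mathbb E\big[\mathbf y^{(1)}\,\big|\,\mathbf X^{(1)}_{\widehat S_0},\mathbf X^{(0)},\mathbf y^{(0)}\big].\tag{11}$$
So in that setting the checked filter is valid for both (2) and (11). When the Gaussian rows are centered, or when screening retains every signal, the conditional model is correct. Theorem 2 with $\eta=0$ then recovers the knockoff+ bounds of [3].

### 4.2 Limits without a Gaussian design

One might hope that Theorem 4 holds for the original filter. It does not, even for standard knockoffs and the standard statistic.

**Theorem 5.** *Fix $q,\gamma\in(0,1)$. There exist a linear model with bounded i.i.d. rows and Gaussian noise, and a fixed screened set omitting a single feature, with the following property. Run knockoff+ at level $q$ on the normalized screened columns, with random equicorrelated knockoffs $s_j=\min\{2\lambda_{\min}(\boldsymbol\Sigma),1\}$ and the Lasso signed maximum. Then its FDR is at least $1-\gamma$.*

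*In this model, (2) and (11) both equal the full-model coefficients of the screened features, and only selections of exactly zero coefficients are counted as errors.*

One might also hope to use the target (11) for all designs. No procedure can do this usefully, for the reason identified by Bahadur and Savage [1]: (11) depends on values of the omitted features that are too rare to be seen.

**Proposition 1.** *Let $\mathbf y=\mathbf X\mathbf b+\boldsymbol\epsilon$ with i.i.d. rows of law $P$. Fix $n$, $\sigma$, $\mathbf b$ and a set $I$, with $b_l\ne0$ for some $l\notin I$. Consider any procedure that reports signed features from $I$, and reports none if $\mathbf X_I$ is rank deficient. Suppose it has $\mathrm{FDR}_{\rm dir}\le q$ with respect to $\mathbf X_I^\dagger\,\mathbb E[\mathbf y\mid\mathbf X_I]$ for every compactly supported $P$. Then for every such $P$ it makes a discovery with probability at most $2q$.*

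These results are proved in Appendices B.4 and B.5.

## 5 Summary

Screening followed by knockoffs needs neither sure screening, nor a Gaussian design, nor a known noise level, once the selections are checked against least squares and recounted. Without a modification, the guarantee can fail completely.

Some limitations remain. The noise in (1) is still Gaussian and homoskedastic. The recount reports all of the checked features or none, and we do not know whether a gradual rule can keep the exact level for every statistic. Our sharpest power bound compares level $q$ with level $q/(1+q)$. We have not analyzed power for $n<2k$, and we report no numerical experiments.

## A Proofs

### A.1 A general form of directional FDR control

Theorems 1, 2 and 4 follow from one inequality, proved in Appendix B.2.

**Theorem 6.** *Let $\mathbf X,\widetilde{\mathbf X}$ be fixed matrices satisfying (5). Suppose that $\mathbf y$ has a density of the form (9), for some $\boldsymbol\beta$, some $\sigma>0$ and some positive nondecreasing $G$. Define $\widehat S$ and $M$ by (6), at any level and with any knockoff statistic. Put $w_j=\min\{1,G(\mathrm{RSS}_j)/G(\mathrm{RSS})\}$. Then*
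$$\mathbb E\left[\frac1M\sum_{j\in\widehat S}w_j\,\mathbb 1\{\beta_ju_j\le0\}\right]\le1.\tag{12}$$

**Proof of Theorem 1.** Let $V_{\rm ch}$ count the errors in $\widehat S_{\rm ch}$. For either choice of $U$, the recount succeeds with conditional probability at most $q|\widehat S_{\rm ch}|/M$. Hence
$$\mathrm{FDR}_{\rm dir}\le q\,\mathbb E[V_{\rm ch}/M].$$
Since $w_j=1$ on $\widehat S_{\rm ch}$, the right side is at most $q$ whenever Theorem 6 applies.

Suppose $n\ge2k$. Fix one knockoff matrix $\widetilde{\mathbf X}_0$ of the form (4). Random knockoffs are distributed as $\mathbf O^\top\widetilde{\mathbf X}_0$, with $\mathbf O$ as in Lemma 1. We have
$$[\mathbf X\ \ \mathbf O^\top\widetilde{\mathbf X}_0]^\top\mathbf y=[\mathbf X\ \ \widetilde{\mathbf X}_0]^\top\mathbf O\mathbf y,\qquad \|\mathbf y\|=\|\mathbf O\mathbf y\| .$$
These quantities determine $\mathbf W$, the $u_j$ and, by (7), the $\delta_j$. We may therefore run the filter on $(\mathbf X,\widetilde{\mathbf X}_0,\mathbf O\mathbf y)$, and Lemma 1 shows that Theorem 6 applies.

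Now suppose $k<n<2k$. The variable $\mathrm{RSS}/\sigma^2$ is noncentral $\chi^2_d$, so it is stochastically at least as large as a central one. Thus $\mathbb P\{\bar\sigma<\sigma\}\le\alpha$. Also $\bar\sigma$ is independent of $\mathbf Q^\top\mathbf y\sim\mathcal N(\mathbf Q^\top\mathbf X\boldsymbol\beta,\sigma^2\mathbf I)$.

Condition on $\bar\sigma$ and on the knockoff matrix for $\mathbf X'$. The residual sum of squares in (8) is the squared norm of the last $k$ coordinates of $\mathbf y'$. So $\mathbf y'$ has density (9), with design $\mathbf X'$ and
$$G(r)=\exp\{r(\sigma^{-2}-\bar\sigma^{-2})/2\}.$$
This function is nondecreasing when $\bar\sigma\ge\sigma$, and on that event the conditional directional FDR is at most $q-\alpha$. The complementary event contributes at most $\alpha$. $\square$

**Proof of Theorem 2.** Rotate as above. If $\widehat S\ne\emptyset$ then $|\widehat S|\ge M/q$. Writing $1=w_j+(1-w_j)$, we find that the proportion of errors is at most
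$$\frac qM\sum_{j\in\widehat S}w_j\mathbb 1\{\beta_ju_j\le0\}+\frac1{|\widehat S|\vee1}\sum_{j\in\widehat S}(1-w_j).$$
Lemma 1 gives $w_j\ge e^{-\eta\delta_j^-}$. Take expectations and use (12). The second inequality of the theorem holds because $\delta_j^-=0$ on $\widehat S_{\rm ch}$. $\square$

**Proof of Theorem 4.** The first claim is the second with $\mathcal G$ generated by $(\mathbf X,\boldsymbol\mu,\mathbf y^{(0)})$ and any randomness used in screening. Condition on $\mathcal G$, so that the first part of the data and the screened design are fixed.

Recycling adds the same constant $\mathbf X_j^{(0)\top}\mathbf y^{(0)}$ to the inner products of feature $j$ and of its knockoff with the response. It adds a constant to the squared norm of the response, and it leaves the Gram matrix invariant under swaps. A recycled statistic is therefore a knockoff statistic for the second part, and $u_j$ is unchanged. Apply Theorem 1. $\square$

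## B Additional proofs

### B.1 Key lemmas

**Proof of Lemma 1.** Given $\mathbf O$, the vector $\mathbf O\mathbf y$ is $\mathcal N(\mathbf X\boldsymbol\beta+\mathbf O\boldsymbol\mu^\perp,\sigma^2\mathbf I)$, and the norm of its mean does not depend on $\mathbf O$. Averaging the density over $\mathbf O$ gives (9) with
$$G(r)=\mathbb E\exp(\sqrt{ar}\,\xi),\qquad a=\|\boldsymbol\mu^\perp\|^2/\sigma^4,$$
where $\xi$ is one coordinate of a uniform point on the unit sphere of $\mathbb R^d$. The odd moments of $\xi$ vanish, and $\mathbb E\xi^{2i}=(2i-1)!!/[d(d+2)\cdots(d+2i-2)]$. Therefore
$$\mathbb Ee^{t\xi}=\sum_{i\ge0}\frac{t^{2i}}{2^i\,i!\,d(d+2)\cdots(d+2i-2)}\le e^{t^2/(2d)}.\tag{13}$$
Put $t^2=ar$ and differentiate in $r$. The coefficient of $r^i$ in $G'$ is $a/(2(d+2i))$ times its coefficient in $G$. Hence $0\le G'\le aG/(2d)=\eta G$. $\square$

For $s_j>0$ define
$$\mathbf H_j=\mathbf I-s_j^{-1}(\mathbf X_j-\widetilde{\mathbf X}_j)(\mathbf X_j-\widetilde{\mathbf X}_j)^\top .$$
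By (5), $\mathbf H_j$ is an orthogonal reflection that exchanges $\mathbf X_j$ with $\widetilde{\mathbf X}_j$ and fixes every other column of $[\mathbf X\ \widetilde{\mathbf X}]$. If $s_j=0$, then $\mathbf X_j=\widetilde{\mathbf X}_j$ and $W_j=0$, and we set $\mathbf H_j=\mathbf I$. Replacing $\mathbf y$ by $\mathbf H_j\mathbf y$ negates $W_j$ and leaves the other statistics unchanged.

The next lemma is the leave-one-out argument of [4]. We include its short proof.

**Lemma 2.** *Let $g_j(\mathbf y)=\mathbb 1\{j\in\widehat S(\mathbf y)\}/M(\mathbf y)$. Then $\sum_jg_j(\mathbf H_j\mathbf y)\le1$ for every $\mathbf y$.*

*Proof.* Let $A=\{j:g_j(\mathbf H_j\mathbf y)>0\}$, which we may assume nonempty, and write $T_j=T(\mathbf H_j\mathbf y)$. Below, $\mathbf W$ and $N_\pm$ are evaluated at $\mathbf y$. For $j\in A$ we have $W_j\le-T_j$. The set $\mathcal W$ is the same at every $\mathbf H_j\mathbf y$.

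Let $T_*=\min_{j\in A}T_j$. For every $j\in A$ we have $W_j\le-T_*$, so the two counts of $\mathbf H_j\mathbf y$ at threshold $T_*$ are $N_+(T_*)+1$ and $N_-(T_*)-1$. These do not depend on $j$. They satisfy the inequality in (6) for the index attaining the minimum, and hence for every $j\in A$. Thus $T_j=T_*$ throughout $A$, and $M(\mathbf H_j\mathbf y)=N_-(T_*)\ge|A|$. $\square$

### B.2 Proof of Theorem 6

We have
$$\|\mathbf H_j\mathbf y\|=\|\mathbf y\|,\qquad \mathbf X^\top\mathbf H_j\mathbf y=\mathbf X^\top\mathbf y-u_j\mathbf e_j,\qquad \mathrm{RSS}(\mathbf H_j\mathbf y)=\mathrm{RSS}_j(\mathbf y).$$
So $f(\mathbf H_j\mathbf y)/f(\mathbf y)$ equals (10), and
$$w_j\,\mathbb 1\{\beta_ju_j\le0\}\,f(\mathbf y)\le f(\mathbf H_j\mathbf y).$$
Each $\mathbf H_j$ is an involution that preserves Lebesgue measure. The left side of (12) is therefore at most
$$\sum_j\int g_j(\mathbf y)f(\mathbf H_j\mathbf y)\,d\mathbf y=\int\sum_jg_j(\mathbf H_j\mathbf y)\,f(\mathbf y)\,d\mathbf y\le1,$$
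by Lemma 2. $\square$

### B.3 Proof of Theorem 3

Write $|\widehat S|=V+F+D$. Here $V$ counts errors, $F$ counts correct selections that fail the check, and $D\le K$ counts correct selections that pass it. Let $\ell$ be the number of correct selections in $\widehat S\setminus\widehat R$, averaged over $U$. Then $\mathrm{Pow}(\widehat S)-\mathrm{Pow}(\widehat R)=\mathbb E\ell/K$. Since $\ell=0$ when $\widehat S$ is empty, the bounds on $\ell$ below assume that it is not.

**Failures of the check.** By (7), a correct selection fails only if $\beta_jc_j<0$. Let $\mathbf C_j$ be the $j$th column of $\mathbf C$, so that $\|\mathbf C_j\|^2=2s_j(1-\rho_j)$. From (4),
$$u_j=s_j\hat\beta_j-(\widetilde{\mathbf U}\mathbf C_j)^\top\mathbf y,\qquad c_j=(1-\rho_j)\hat\beta_j+\tfrac12v_j(\widetilde{\mathbf U}\mathbf C_j)^\top\mathbf y.$$
It follows that $c_j$ is distributed as
$$(1-\rho_j)\beta_j+\sqrt{v_j(1-\rho_j)}\,\big(\sigma Z+\sqrt{\rho_j}\,\|\boldsymbol\mu^\perp\|\,\xi\big),$$
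with $Z$ standard normal and independent of $\xi$. By (13) and Chernoff's bound,
$$\mathbb EF\le\sum_{j:\beta_j\neq0}e^{-(1-\rho_j)\theta_j^2/2}.$$
If $\boldsymbol\mu^\perp=\mathbf 0$, the same representation gives $\mathbb EF\le K\Delta$.

**Part (a).** Since $M\le q|\widehat S|$, the recount succeeds with probability at least $D/|\widehat S|$. Thus
$$\ell\le F+\frac{D(V+F)}{|\widehat S|}\le2F+\frac{KV}{|\widehat S|}.$$
Taking expectations proves (a).

**Part (b).** Put $\phi(m)=\min\{1,qK/m\}$. If $qD\ge M$, the recount succeeds and $\ell=F$. Suppose instead that $qD<M$, so that $qD/M\le\phi(M)$.

For uniform $U$ and $q_0=q/(1+q)$, we have $|\widehat S|\ge M/q+M$, and hence $M/q-D\le V+F-M$. Therefore
$$\ell\le F+D\Big(1-\frac{qD}M\Big)=F+\frac{qD}M\Big(\frac Mq-D\Big)\le2F+\phi(M)(V-M)_+ .$$
For $U=1$ and $q_0=q/(1+q+\kappa)$, we have $V+F-M\ge(1+\kappa)M/q-D>\kappa M/q$. Therefore
$$\ell\le F+\frac{qD}M\cdot\frac Mq\le(1+\kappa^{-1})F+\kappa^{-1}\phi(M)(V-M)_+ .$$
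It remains to show that $\mathbb E[\phi(M)(V-M)_+]\le4\sqrt{qK}$.

As in [3, Lemma 2], condition on $\widetilde{\mathbf X}$ and on the orbit of $\mathbf y$ under the commuting reflections $\mathbf H_j$. The quantities $|W_j|$, $|u_j|$ and $\psi_j={\rm sign}(u_jW_j)$ are constant on the orbit. Because $\boldsymbol\mu^\perp=\mathbf 0$, the density on the orbit is proportional to $\prod_j\exp(\beta_ju_j/(2\sigma^2))$. The signs of the $W_j$ are thus independent. A feature with $W_j\neq0$ would be an error if selected exactly when $\psi_j\beta_j\le0$, and in that case $W_j>0$ has probability at most $1/2$.

List the signs of these features in order of decreasing $|W_j|$, and extend the list by fair coin flips. The features with $|W_j|\ge T$ form an initial segment containing $V$ plus signs and at most $M-1$ minus signs. So $V$ is at most the number of plus signs before the $M$th minus sign. Coupling the list with fair coins gives $V-M\le Y_M$. Here $Y_m$ is the sum of the first $m$ terms of an i.i.d. sequence of centered geometric variables of variance $2$.

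The Hájek–Rényi inequality [12] states that, for independent centered summands with variances $\sigma_m^2$ and positive nonincreasing weights $\phi(m)$,
$$\mathbb P\Big\{\sup_m\phi(m)|Y_m|\ge x\Big\}\le x^{-2}\sum_m\phi(m)^2\sigma_m^2 .$$
In our case $\sum_{m\ge1}\phi(m)^2\le\int_0^\infty\phi^2=2qK$. The required expectation is therefore at most $\int_0^\infty\min\{1,4qK/x^2\}\,dx=4\sqrt{qK}$.

**Part (c).** Here $u_j\sim\mathcal N(s_j\beta_j,2s_j\sigma^2)$, and a correct selection requires $\beta_ju_j>0$. A nonzero coefficient is thus missed by $\widehat S$ with probability at least $\Phi(-\theta_j\sqrt{\rho_j})$. When $\rho_j\le1/2$, this is at least $\Phi(-\theta_j\sqrt{1-\rho_j})$. $\square$

### B.4 Proof of Theorem 5

The screened set is fixed, so only the second part of the data matters; we call its size $n$. We build blocks of null features in which a single random sign decides whether all the originals beat their knockoffs.

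**The design.** Choose $L$ with $2^{-L}<\gamma/4$. Choose integers $m_1\le\dots\le m_L$ such that
$$m_1\ge8L/\gamma,\qquad qm_l\ge1+\sum_{i<l}(m_i+2).\tag{14}$$
Let $h^2=0.03$. Block $l$ is the random vector $(Z_1,\dots,Z_{m_l},A_1,A_2)$, where
$$Z_j=0.6(A_1+A_2)+0.5B+hE_j$$
and $A_1,A_2,B,E_1,E_2,\dots$ are independent fair signs. All entries have variance one. Call the correlation matrix $\boldsymbol\Gamma_l$.

For $\mathbf x=(x_1,\dots,x_{m_l},a_1,a_2)$ and $t=\sum_jx_j$,
$$\mathbf x^\top(\boldsymbol\Gamma_l-h^2\mathbf I)\mathbf x=\sum_{i=1}^2\big[(a_i+0.6t)^2-h^2a_i^2\big]+0.25t^2.$$
Since $a_i^2\le2(a_i+0.6t)^2+0.72t^2$, this is nonnegative, and it vanishes exactly when $t=a_1=a_2=0$. Hence $\lambda_{\min}(\boldsymbol\Gamma_l)=h^2$, with eigenspace the contrasts among the $Z_j$.

The screened features are the $k=\sum_l(m_l+2)$ entries of the blocks. There is one further, omitted, feature. To generate a row, choose an index uniformly from $\{0,\dots,L\}$.

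- If the index is $l\ge1$, fill block $l$ with $\sqrt{L+1}$ times the vector above.
- If the index is $0$, set the omitted feature to $\pm\sqrt{L+1}$ with a fair sign.

All other entries of the row are zero. In block $l$, give $A_1$ and $A_2$ the coefficient $2^{-l}/\sqrt n$, and give every $Z_j$ the coefficient zero. Give the omitted feature the coefficient $\tau>0$, and take $\sigma=1/n$.

The omitted column is exactly orthogonal to the screened columns, and it has conditional mean zero given them. So (2) and (11) both equal the true coefficients of the screened features. Different blocks are also exactly orthogonal. By (5), the Lasso on $[\mathbf X\ \widetilde{\mathbf X}]$ separates over blocks.

**The limit.** Normalize the columns and let $n\to\infty$. The screened design has full rank with probability tending to one. In probability,
$$\boldsymbol\Sigma\to\boldsymbol\Gamma={\rm diag}(\boldsymbol\Gamma_1,\dots,\boldsymbol\Gamma_L),\qquad s_j\to2h^2,\qquad \mathrm{RSS}/d\to\tau^2 .$$
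Consequently $\widetilde{\mathbf U}^\top\mathbf y$ converges in distribution to $\mathcal N(\mathbf 0,\tau^2\mathbf I_k)$. Let $\boldsymbol\beta^*$ equal $2^{-l}$ on the two signals of block $l$, and zero elsewhere. By (4),
$$\big(\mathbf X^\top\mathbf y,\ \widetilde{\mathbf X}^\top\mathbf y\big)\Rightarrow\big(\boldsymbol\Gamma\boldsymbol\beta^*,\ \boldsymbol\Gamma\boldsymbol\beta^*-2h^2\boldsymbol\beta^*+\tau\boldsymbol\omega\big),\qquad \boldsymbol\omega\sim\mathcal N\big(\mathbf 0,4h^2(\mathbf I-h^2\boldsymbol\Gamma^{-1})\big).$$
The kernel of this covariance consists of the within-block contrasts among the nulls. The null coordinates of $\boldsymbol\omega$ in block $l$ therefore share one value $\omega_{(l)}$. These $L$ values are independent, centered and nondegenerate. In block $l$, the limiting inner products with $\mathbf y$ are:

| | Original | Knockoff |
|---|---|---|
| Null | $1.2\cdot2^{-l}$ | $1.2\cdot2^{-l}+\tau\omega_{(l)}$ |
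| Signal $j$ | $2^{-l}$ | $0.94\cdot2^{-l}+\tau\omega_j$ |

Let $\mathcal E$ be the event that $\tau\|\boldsymbol\omega\|_\infty<2^{-L}/20$ and $\omega_{(l)}<0$ for some $l$. Fix $\tau$ so small that $\mathbb P(\mathcal E)>1-\gamma/2$.

On $\mathcal E$, take such an $l$. Let $J$ index the null originals of block $l$, and let $I$ index all originals and knockoffs of blocks $l,\dots,L$. The limiting inner products equal $a:=1.2\cdot2^{-l}$ on $J$. On $I\setminus J$ they are strictly smaller than $a$ in absolute value.

**The Lasso path.** For a Gram matrix $\boldsymbol\Omega$ and a vector of inner products $\mathbf z$ with $\boldsymbol\Omega_{JJ}\succ0$, let $\mathbf b(\lambda)\in\mathbb R^J$ minimize
$$\tfrac12\mathbf b^\top\boldsymbol\Omega_{JJ}\mathbf b-\mathbf z_J^\top\mathbf b+\lambda\|\mathbf b\|_1 .$$
Call $(\boldsymbol\Omega,\mathbf z)$ *$l$-stable* if there are $0<\lambda_0<\lambda_1$ such that $\|\mathbf z_I\|_\infty<\lambda_1$, no coordinate of $\mathbf b(\lambda_0)$ vanishes, and
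$$|z_i-\boldsymbol\Omega_{iJ}\mathbf b(\lambda)|<\lambda\qquad\text{for all }i\in I\setminus J,\ \lambda\in[\lambda_0,\lambda_1].\tag{15}$$
This is an open condition, because $\mathbf b$ is jointly continuous in $(\lambda,\boldsymbol\Omega,\mathbf z)$.

The limiting pair is $l$-stable. Indeed, every coordinate of its $\mathbf b(\lambda)$ equals $(a-\lambda)_+/(0.97m_l+0.03)$. For $\lambda\ge a-\varepsilon$ we thus have $|\boldsymbol\Omega_{iJ}\mathbf b(\lambda)|\le\|\mathbf b(\lambda)\|_1\le2\varepsilon$. We may take $\lambda_0=a-\varepsilon$ and $\lambda_1=2a$ with $\varepsilon$ small. By the portmanteau theorem, for large $n$ the observed pair is $l$-stable for some $l$ with probability at least $1-\gamma/2$.

Suppose this happens. For $\lambda\in[\lambda_0,\lambda_1]$, (15) shows that $\mathbf b(\lambda)$, padded with zeros, solves the Lasso on $I$. All Lasso solutions share the same residual, so the strict inequalities make this solution unique. For $\lambda\ge\lambda_1$ the solution is zero. The features in $J$ therefore enter at penalties above $\lambda_0$, and no other member of $I$ does.

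Hence $t=\min_{j\in J}W_j>\lambda_0$, while $|W_i|\le\lambda_0$ for every other feature in blocks $l,\dots,L$. This gives
$$N_+(t)\ge m_l,\qquad N_-(t)\le\sum_{i<l}(m_i+2).$$
By (14), $T\le t$, so all of $J$ is selected. There are only $2L$ signals, and the false discovery proportion is at least $m_l/(m_l+2L)\ge1-\gamma/4$. The FDR is thus at least $(1-\gamma/2)(1-\gamma/4)\ge1-\gamma$. $\square$

### B.5 Proof of Proposition 1

Fix $P$. Let $\pi_+$ and $\pi_-$ be the expected proportions of reported features with positive and negative signs, a proportion being zero when nothing is reported. Then $\pi_++\pi_-$ is the probability of making a discovery.

For $L,\varepsilon>0$, modify each row by adding $\frac{L}{\varepsilon b_l}B\sum_{j\in I}X_j$ to its $l$th entry, where $B\sim{\rm Bernoulli}(\varepsilon)$ is independent. The new law is compactly supported. The new data can be coupled to agree with the old with probability at least $1-n\varepsilon$.

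The modification leaves $\mathbf X_I$ unchanged and adds $L\mathbf X_I\mathbf 1$ to $\mathbb E[\mathbf y\mid\mathbf X_I]$. It therefore adds $L$ to every target coefficient. As $L\to\infty$, the probability that $\mathbf X_I$ has full rank and some new coefficient is nonpositive tends to zero, uniformly in $\varepsilon$. Outside that event every negative claim is an error, so
$$\pi_-\le q+n\varepsilon+o(1).$$
Letting $\varepsilon\to0$ and $L\to\infty$ gives $\pi_-\le q$. The opposite perturbation gives $\pi_+\le q$. $\square$
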